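# All-to-all steering with two measurements in two-producible states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Baker and Wiseman showed that one entangled pair of qubits, mixed with product states, lets one party steer arbitrarily many others using two measurements. We show that one entangled pair suffices for *every* party to steer *every* other. For each $n$ we construct a two-producible state of $n$ qutrits in which all $n(n-1)$ ordered pairs exhibit steering, with the same two measurements for all parties. We then prove that qubits cannot do this for large $n$, whatever their state. In a $k$-producible state, the largest number of qubits that can steer a given qubit, using $m$ arbitrary measurements each, is $\Theta\big(\sqrt{m\min(k,m)}\big)$. Thus one pair, two measurements and local dimension three are each minimal. The qubit bound rests on a new local hidden state model for two-qubit states of rank two.

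## I. Introduction

Measurements on one half of an entangled state can prepare different ensembles for the other half [1,2]. When no local hidden state (LHS) model explains these ensembles, the measuring party (Alice) is said to steer the other (Bob) [3]. Steering is directional, and it depends on how many measurements Alice may use.

Deciding steerability is hard even for two qubits. Recently, Song and Bae [4] and Zhang and Chen [5] proved that an entangled two-qubit state with a product vector in its kernel is steerable in both directions. Their arguments allow Alice infinitely many measurements.

With more parties, the question is how widely steering can be shared. Two parties cannot both steer a third through the same two-setting witness [6], although more settings relax this restriction [7,8]. For Gaussian states, Chakrabarty [9] has shown that at most $mq-1$ neighbours can steer a $q$-mode node with $m$ settings each. The opposite direction is much less constrained. Using what they call semi-random pair entanglement (SRPE), Song, Baker and Wiseman [10] showed that one Alice can steer any number of Bobs with two measurements and a single entangled pair; see also the experiment [11]. In their scenarios, however, mutual steering between all pairs was found only for $n\le4$.

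Two routes to all-to-all steering for large $n$ are known, and each needs a growing resource. Brunner and Vértesi [12] gave states, for odd $n$, in which every pair violates the CHSH inequality, but the local dimension is $n$. The two-qubit marginals of the $W$ state are steerable by Refs. [4,5], but permutation symmetry forces at least $n$ settings [12,13].

Here we keep both resources fixed. Our first main result (Theorem 3) is that all-to-all steering is possible for every $n$ with qutrits, two measurements and one entangled pair. Our second (Theorem 4) determines, up to a constant factor, how many qubits can steer one qubit, for any number of settings and any depth of entanglement. It shows that qutrits are necessary in the first result. It also quantifies the advantage of $k$-producible states with $k\ge3$ that was anticipated in Ref. [10].

Section II fixes notation and states the results we quote. Section III gives two results on two-qubit states. Section IV constructs the qutrit state, Sec. V treats networks of qubits, and Sec. VI discusses limitations and open problems. The longer proofs are in the Appendices.

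## II. Preliminaries

Alice's measurement strategy consists of $m\ge2$ POVMs $\{M_{r|s}\}_r$, labelled by the setting $s$, each with finitely many results $r$. It produces the assemblage $\sigma_{r|s}=\mathrm{Tr}_A[(M_{r|s}\otimes\mathbb 1)\rho_{AB}]$. An LHS model is equivalent to a family of operators $G(\mathbf r)\ge0$, indexed by strings $\mathbf r=(r_1,\dots,r_m)$, such that

$$\sigma_{r|s}=\sum_{\mathbf r:\,r_s=r}G(\mathbf r).\tag{1}$$

We say that Alice *$m$-steers* Bob if some strategy with $m$ settings admits no such model.

We allow unnormalized states and assemblages. Sums and coarse-grainings of LHS assemblages have LHS models, and so do diagonal assemblages. An invertible filter on Bob's side does not affect steerability. The states in which Alice $m$-steers Bob form an open set.

A state is $k$-producible if it is a mixture of pure states that factorize into blocks of at most $k$ parties [14]. This property survives local filtering, local measurement and the discarding of parties.

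Let $\mathcal C$ be the concurrence [15], extended homogeneously to unnormalized states, so that it is subadditive. We use two published facts.

**(F1)** [15,16] Every full-rank two-qubit state equals $(F_A\otimes F_B)\chi(F_A\otimes F_B)^\dagger$, with $F_A,F_B$ invertible and $\chi$ a Bell-diagonal state. If $p_0$ is the largest eigenvalue of $\chi$, the concurrence is $|\det F_A\det F_B|\max(0,2p_0-1)$.

**(F2)** [17] Every pure state of qubits $B,A_1,A_2,\dots$ satisfies $\sum_j\mathcal C(\rho_{A_jB})^2\le4\det\rho_B$.

## III. The steerability of two-qubit states

### A. Weakly entangled states

Suppose $\rho_B=\mathbb 1/2$. For an effect $M$ of Alice, write $\hat M=2\,\mathrm{Tr}_A[(M\otimes\mathbb 1)\rho_{AB}]$, so that $0\le\hat M\le\mathbb 1$. We say that Alice holds a *$\delta$-copy* of Bob if there are effects $M_0,M_1$ and unit vectors $e_0,e_1$ such that, for $i=0,1$,

$$|\langle e_0|e_1\rangle|\le\tfrac12,\qquad \langle e_i|\hat M_i|e_i\rangle\ge1-\delta,\qquad \langle e_{1-i}|\hat M_i|e_{1-i}\rangle\le\delta^2.\tag{2}$$

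For small $\delta$, this means that Alice almost perfectly knows one classical bit about Bob. The next theorem says that a weakly entangled state can be steered with few settings only in this situation.

**Theorem 1.** *Let $\rho_{AB}$ be a full-rank two-qubit state with $\rho_B=\mathbb 1/2$ and concurrence $\mathcal C$. If Alice $m$-steers Bob and $400\sqrt m\,\mathcal C\le\delta\le1/4$, then Alice holds a $\delta$-copy of Bob.*

*Proof.* This is given in Appendix A.

### B. X-states with a vanishing population

To show that our bounds are attained, we need a finite-setting form of the boundary argument of Refs. [4,5]. With Alice's qubit written first and $c>0$, consider the states

$$\rho=p_{00}|00\rangle\langle00|+p_{01}|01\rangle\langle01|+p_{10}|10\rangle\langle10|+c\big(|01\rangle\langle10|+|10\rangle\langle01|\big).\tag{3}$$

**Theorem 2.** *In the state (3), Alice $m$-steers Bob if and only if $(m-1)c^2>p_{00}p_{01}$. Projective measurements suffice.*

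*Proof.* This is given in Appendix B.

In the SRPE state [10], Alice shares $\sqrt{1-\alpha}|00\rangle+\sqrt\alpha|11\rangle$ with a random one of $n-1$ Bobs, and the other Bobs hold $|0\rangle$. After a bit flip on Alice's qubit, her marginal with any Bob has the form (3), with

$$p_{00}=\frac{\alpha(n-2)}{n-1},\quad p_{01}=\frac{\alpha}{n-1},\quad p_{10}=1-\alpha,\quad c=\frac{\sqrt{\alpha(1-\alpha)}}{n-1}.$$

Applying Theorem 2 in each direction gives the following.

**Corollary 1.** *In the SRPE state, Alice $m$-steers each Bob if and only if $\alpha<(m-1)/(m+n-3)$. Each Bob $m$-steers Alice if and only if $m\ge(n-1)(n-2)+2$.*

For $m=2,3$ this gives the thresholds $1/(n-1)$ and $2/n$ found in Ref. [10] for Pauli measurements, which are therefore optimal among all POVMs. No threshold survives as $m\to\infty$, in agreement with Refs. [4,5].

## IV. Steering in multi-party two-producible states

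In SRPE, the Bobs need about $n^2$ settings to steer Alice. We now describe a scenario in which two settings suffice in every direction. As in Refs. [10,12], the parties outside the entangled pair receive states chosen to disturb the test as little as possible. The new ingredient is an ordering of the pairs, which lets three levels do this for all pairs at once.

### A. Ordered pair entanglement (OPE)

Label the parties $1,\dots,n$ and give each a qutrit. List the $H=n(n-1)/2$ pairs $i<j$ in lexicographic order, $(1,2),(1,3),\dots,(n-1,n)$. Let $h=h(i,j)\in\{1,\dots,H\}$ be the position of a pair in this list, and set

$$\epsilon=10^{-3},\qquad a_h=\epsilon^{H-h},\qquad b_h=\epsilon^{Hh}.$$

Thus $a_h$ increases along the list, while $b_h$ decreases.

*Scenario (OPE).* A source picks a pair $i<j$ and a bit $\nu$, with probability proportional to $a_h+b_h$. It sends parties $i$ and $j$ an entangled pair of qubits, encoded in the levels $\nu$ and $2$. It sends $|1\rangle$ to every party between $i$ and $j$, and $|0\rangle$ to all the rest. The resulting state is proportional to $\Gamma=\sum_{i<j}\sum_{\nu=0,1}|\Psi_{ij}^\nu\rangle\langle\Psi_{ij}^\nu|$, where

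$$|\Psi_{ij}^\nu\rangle=\Big(\sqrt{a_h}\,|\nu\nu\rangle+\sqrt{b_h}\,|22\rangle\Big)_{ij}\otimes\bigotimes_{i<l<j}|1\rangle_l\otimes\bigotimes_{l<i\text{ or }l>j}|0\rangle_l.\tag{4}$$

Every party uses the same two measurements. The first is in the basis $\{|0\rangle,|1\rangle,|2\rangle\}$. The second is the POVM $\{E_0,E_1,\mathbb 1-E_0-E_1\}$, where

$$E_\nu=\tfrac12|+_\nu\rangle\langle+_\nu|,\qquad|+_\nu\rangle=(|\nu\rangle+|2\rangle)/\sqrt2.$$

### B. Steerability of the OPE state

**Theorem 3.** *For every $n\ge2$, each party in the OPE state steers each of the other $n-1$ parties using these two measurements.*

*Proof.* We first derive a steering inequality. Fix $\nu$. Let $\sigma$ be the steered party's unnormalized state for result $\nu$ of the first measurement, and $\bar\sigma$ the sum of the states for its other two results. Let $\tau$ be the state for the effect $E_\nu$.

In an LHS model, split $\tau=G'+G''$ according to whether or not the first result is $\nu$. Then $0\le G'\le\sigma$, $0\le G''\le\tau$ and $G''\le\bar\sigma$. Every positive operator satisfies $|G_{\nu2}|^2\le G_{\nu\nu}G_{22}$, so

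$$|\tau_{\nu2}|\le\sqrt{\sigma_{\nu\nu}\,\sigma_{22}}+\sqrt{\bar\sigma_{\nu\nu}\,\tau_{22}}.\tag{5}$$

This inequality is homogeneous, so we may evaluate it on $\Gamma$.

Fix $i<j$, with position $h$, and let $\Gamma_{ij}$ be the marginal of $\Gamma$ on these parties. A term (4) belonging to another pair contributes only diagonal entries, because at least one member of that pair is traced out. Hence the only off-diagonal entries of $\Gamma_{ij}$ are $\langle\nu\nu|\Gamma_{ij}|22\rangle=\sqrt{a_hb_h}$ and their conjugates.

Write $P_{uv}=\langle uv|\Gamma_{ij}|uv\rangle$, with party $i$ first. Each vector (4), for a pair $(i',j')$ at position $h'$, consists of two basis strings. The *heavy* string has weight $a_{h'}$ and contains no 2. The *light* string has weight $b_{h'}$ and has a 2 exactly at $i'$ and $j'$. We note three facts.

1. Only the pair $(i,j)$ contributes to $P_{22}$.
2. Only light strings with $h'>h$ contribute to $P_{02}$ and $P_{21}$. For $P_{02}$, party $j$ is $i'$ or $j'$ and party $i$ lies outside $[i',j']$, so $i<i'$. For $P_{21}$, party $i$ is $i'$ or $j'$ and $i'<j<j'$, so $i'=i$ and $j'>j$.
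3. A heavy string contributes to $P_{10}$ only if $h'<h$. Indeed, it must have $i'\le i$ and $j'\le j$. The pair $(i,j)$ itself is excluded, since its heavy strings have equal levels at $i$ and $j$.

Put $\eta=\epsilon/(1-\epsilon)=1/999$. Summing geometric series, and using $\epsilon^H\le\epsilon a_h$, gives

$$\sum_{h'<h}a_{h'}\le\eta a_h,\qquad\sum_{h'}b_{h'}\le\eta a_h,\qquad\sum_{h'>h}b_{h'}\le\eta a_hb_h.$$

Each pair occurs for two values of $\nu$, so $\mathrm{Tr}\,\Gamma\le2(1+2\eta)$ and

$$P_{22}=2b_h,\qquad P_{02},\,P_{21}\le2\eta a_hb_h,\qquad P_{10}+P_{20},\;P_{10}+P_{12}\le4\eta a_h.$$

For steering from $i$ to $j$, take $\nu=0$. Then $\sigma_{22}=P_{02}$ and $\bar\sigma_{00}=P_{10}+P_{20}$. For steering from $j$ to $i$, take $\nu=1$. Then $\sigma_{22}=P_{21}$ and $\bar\sigma_{11}=P_{10}+P_{12}$. In both cases

$$\tau_{\nu2}=\tfrac14\sqrt{a_hb_h},\qquad\tau_{22}=\tfrac14(\sigma_{22}+P_{22})\le\tfrac12(1+\eta)b_h,\qquad\sigma_{\nu\nu}\le\mathrm{Tr}\,\Gamma.$$

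The right-hand side of Eq. (5) is therefore at most

$$\Big(2\sqrt{\eta(1+2\eta)}+\sqrt{2\eta(1+\eta)}\Big)\sqrt{a_hb_h}<\tfrac18\sqrt{a_hb_h},$$

while the left-hand side equals $\tfrac14\sqrt{a_hb_h}$. ∎

There is no conflict with Ref. [6]. Inequality (5) is nonlinear, and the linear witness that detects its violation differs from pair to pair.

The same proof gives three variants.

- **Projective measurements.** Replacing $E_\nu$ by $|+_\nu\rangle\langle+_\nu|$ doubles $\tau$, and Eq. (5) is still violated. So two binary projective measurements suffice, if they may depend on whether the steered party has a higher or lower label.
- **A steered qubit.** The tests on party $n$ involve only its levels 0 and 2. Projecting onto those levels gives a *qubit* that is 2-steered by $n-1$ qutrits.
- **Arbitrary graphs.** Dephasing the terms (4) of one pair makes its marginal separable and changes no other two-party marginal. Hence every undirected graph occurs as the pattern of mutual two-setting steering.

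## V. Steering properties in qubit networks

For $m,k\ge2$, let $N(m,k)$ be the largest number of qubits that can each $m$-steer one given qubit in a $k$-producible state. Each steering party may choose its own POVMs.

**Theorem 4.** *With $g=\min(k-1,m-1)$,*

$$\Big\lfloor\sqrt{(m-1)g}\Big\rfloor\;\le\;N(m,k)\;\le\;2+\min\Big\{2000\sqrt{m(k-1)},\;4\times10^6\,m\Big\}.$$

*In particular, $N(m,k)=\Theta\big(\sqrt{m\min(k,m)}\big)$, and in any state at all only $O(m)$ qubits can $m$-steer a given qubit.*

*Proof of the lower bound.* Let $N=\lfloor\sqrt{(m-1)g}\rfloor$, so that $N\ge g$. Choose $g$ of the $N$ Alices uniformly at random. Give them and Bob the state $(|0\cdots0\rangle|1\rangle_B+|W_g\rangle|0\rangle_B)/\sqrt2$, where $|W_g\rangle$ is the uniform superposition of single excitations. Give the other Alices $|0\rangle$.

This state is $k$-producible. Each Alice–Bob marginal has the form (3), with $p_{01}=1/2$, $p_{00}=(N-1)/(2N)$ and $c=\sqrt g/(2N)$. The condition of Theorem 2 becomes $(m-1)g>N(N-1)$, which holds.

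*Proof of the upper bound.* Suppose that $A_1,\dots,A_N$ each $m$-steer $B$, with $N\ge3$. By adding a little white noise and then filtering $B$, we may assume that the state has full rank and that $\rho_B=\mathbb 1/2$. Order the concurrences $\mathcal C_j=\mathcal C(\rho_{A_jB})$ so that $0<\mathcal C_1\le\mathcal C_2\le\cdots$. Put

$$\delta=400\sqrt m\,\mathcal C_2,\qquad L=\min(k-1,N-2).$$

Every unnormalized $k$-producible state $\omega$ of $B,A_3,\dots,A_N$ obeys

$$\sum_{j\ge3}\mathcal C(\omega_{A_jB})\le2\sqrt{L\det\omega_B}.\tag{6}$$

For a pure state at most $L$ terms are nonzero, so this follows from (F2) and the Cauchy–Schwarz inequality. It extends to mixtures because $\mathcal C$ is subadditive and $\sqrt{\det}$ is superadditive on positive $2\times2$ matrices.

We claim that

$$\sum_{j\ge3}\mathcal C_j\le5\delta\sqrt L.\tag{7}$$

If $\delta>1/4$, this follows directly from Eq. (6) with $\det\rho_B=1/4$.

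If $\delta\le1/4$, then $A_1$ and $A_2$ both hold $\delta$-copies of $B$, by Theorem 1. Take one effect $M$ of $A_1$ from Eq. (2), together with the vector $e$ for which $\langle e|\hat M|e\rangle\le\delta^2$. The two vectors $e_0,e_1$ belonging to $A_2$ satisfy $|\langle e|e_0\rangle|^2+|\langle e|e_1\rangle|^2\le3/2$. Hence $A_2$ has an effect $M'$ and a vector $e'$ with $\langle e'|\hat M'|e'\rangle\le\delta^2$ and $|\langle e|e'\rangle|^2\le3/4$. Both $\hat M$ and $\hat M'$ have trace at least $1-\delta$ and determinant at most $\delta^2$.

Let $J$ be twice Bob's unnormalized state for the joint effect $M\otimes M'$. Then $0\le J\le\hat M$ and $J\le\hat M'$. Since $|e\rangle\langle e|+|e'\rangle\langle e'|\ge(1-\sqrt3/2)\mathbb 1$, we obtain $\mathrm{Tr}\,J\le15\delta^2$.

Now measure $A_1A_2$ with the three effects $M\otimes\mathbb 1$, $(\mathbb 1-M)\otimes M'$ and $(\mathbb 1-M)\otimes(\mathbb 1-M')$. Twice Bob's conditional states are

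$$\hat M,\qquad\hat M'-J,\qquad\mathbb 1-\hat M-\hat M'+J.$$

The first two have $\sqrt{\det}\le\delta$. The third has trace at most $2\delta+15\delta^2$, so it has $\sqrt{\det}\le\delta+7.5\delta^2$. The three square roots sum to less than $5\delta$. Applying Eq. (6) to the three conditional states and using subadditivity proves Eq. (7).

Finally, the left-hand side of Eq. (7) is at least $(N-2)\mathcal C_2$. Therefore $N-2\le2000\sqrt{mL}$. The bounds $L\le k-1$ and $L\le N-2$ give the two stated inequalities. ∎

In all-to-all steering, each party is steered by $n-1$ others. Theorems 3 and 4 therefore give the following.

**Corollary 2.** *For any fixed $m\ge2$, the smallest local dimension that allows all-to-all $m$-steering for every $n$ is three. All-to-all steering of $n$ qubits needs $\Omega(n)$ settings, and $\Omega(n^2)$ settings if the state is two-producible.*

Qubits do achieve all-to-all steering once $m$ is allowed to grow. The $n$-qubit $W$ state has marginals (3) with $p_{00}=1-2/n$ and $p_{01}=c=1/n$. Giving $(|01\rangle+|10\rangle)/\sqrt2$ to a random pair, and $|0\rangle$ to all others, yields the same populations with $c=1/[n(n-1)]$. The table lists the exact numbers of settings, which follow from Theorems 2 and 3.

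| State | Local dimension | Producibility | Steering pattern | Settings needed |
|---|---|---|---|---|
| SRPE, small $\alpha$ [10] | 2 | 2 | one steers all | $2$ |
| SRPE | 2 | 2 | all steer one | $(n-1)(n-2)+2$ |
| Random Bell pair | 2 | 2 | all-to-all | $(n-1)^2(n-2)+2$ |
| $W$ state | 2 | $n$ | all-to-all | $n$ |
| OPE | 3 | 2 | all-to-all | $2$ |

By Theorem 4, the second row has the optimal order among two-producible qubit states. The fourth row has the optimal order among all qubit states.

## VI. Conclusion and Discussion

One entangled pair and two measurements let any number of qutrit parties all steer one another. Qubits instead obey a monogamy law, valid for every state and all POVMs, which we have determined up to a constant factor.

The results have two limitations. First, the OPE state contains weights as small as $\epsilon^{H^2}$. The violations are strict, so they persist in an open neighbourhood of the state, but our guarantee on noise tolerance falls extremely fast with $n$. Theorem 3 is a statement of principle rather than an experimental proposal. Second, the constants in Theorem 4 are large, and we have not tried to optimize them.

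It remains open how robust two-setting all-to-all steering can be in fixed dimension. The exact value of $N(2,k)$ is also unknown. For two-producible qubit states, the number of settings needed for all-to-all steering lies between orders $n^2$ and $n^3$, and we have not closed this gap.

## Appendix A: The proof of Theorem 1

The plan is to isolate two rank-two parts of the state, each leaving a separable remainder. If the state is steerable, both parts must be steerable, and this constrains its parameters. We write $\mathrm{Ad}_K(E)=KEK^\dagger$ and $\mathsf h(y)=y^2/(1+y)$. The function $\mathsf h$ is increasing for $y\ge0$.

### 1. An LHS model for rank-two states

**Lemma.** *Let $W>0$ be a $2\times2$ matrix with $\det W=1$. Let $\varphi_0,\varphi_1\in\mathbb C^2$ be linearly independent, and put $K_i=|\varphi_i\rangle\langle\varphi_i|$. For $0\le\gamma\le1$, define*

$$\Phi=\frac{1+\gamma}2\mathrm{Ad}_{K_0+K_1}+\frac{1-\gamma}2\mathrm{Ad}_{K_0-K_1},\qquad y=\frac{|\langle\varphi_0|W|\varphi_1\rangle|^2}{|\det(\varphi_0,\varphi_1)|^2}.$$

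*Suppose that*

$$128\,m\gamma^2\le(1-\gamma)\,\mathsf h(y).\tag{A1}$$

*Then, for any $m$ decompositions $W=\sum_rE_{r|s}$ into positive operators, the assemblage $\Phi(E_{r|s})$ has an LHS model.*

*Proof.* By refining results, we may take $E_{r|s}=|e_{r|s}\rangle\langle e_{r|s}|$. Let $u_{r|s}$ and $v_{r|s}$ be $\langle\varphi_0|e_{r|s}\rangle$ and $\langle\varphi_1|e_{r|s}\rangle$, each rescaled by a fixed complex number so that

$$\sum_r|u_{r|s}|^2=\sum_r|v_{r|s}|^2=1,\qquad\sum_ru_{r|s}\bar v_{r|s}=f\in[0,1).$$

The Gram determinant of $\varphi_0,\varphi_1$ with respect to $W$ gives $y=f^2/(1-f^2)$, and hence $\mathsf h(y)=f^2y=f^4/(1-f^2)$. Up to an invertible filter on Bob, the assemblage is

$$\begin{pmatrix}|u|^2&\gamma u\bar v\\ \gamma\bar uv&|v|^2\end{pmatrix},$$

where we suppress the label $r|s$. If $f=0$, then Eq. (A1) forces $\gamma=0$ and the assemblage is diagonal. So assume $f>0$.

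*Case 1: $\gamma>f/16$.* Equation (A1) gives $m/(2y)<1-\gamma$. Hence

$$f^{m-1}\ge(1+1/y)^{-m/2}\ge1-\frac m{2y}>\gamma.$$

Let $G(\mathbf r)$ have diagonal entries $\prod_s|u_{r_s|s}|^2$ and $\prod_s|v_{r_s|s}|^2$, and upper off-diagonal entry $\gamma f^{1-m}\prod_su_{r_s|s}\bar v_{r_s|s}$. These matrices are positive and have the required marginals.

*Case 2: $\gamma\le f/16$.* Put $\mu_{r|s}=\min(|u|^2,|v|^2)$ and $\varepsilon_s=\sum_r\mu_{r|s}\le1$. By the Cauchy–Schwarz inequality, $f^2\le\varepsilon_s(2-\varepsilon_s)$, so $\varepsilon_s\ge f^2/2$. The probability distributions $q_s(r)=\mu_{r|s}/\varepsilon_s$ therefore satisfy

$$q_s(r)\le\frac2{f^2}\min(|u|^2,|v|^2).\tag{A2}$$

Where $q_s(r)>0$, define $\xi_s(r)=\gamma(u\bar v-\mu)/q_s(r)$. Results with $q_s(r)=0$ have $u\bar v=0$. Since $|u\bar v-\mu|^2=\mu|u-v|^2$, we have

$$q_s|\xi_s|^2\le\gamma^2|u-v|^2,\qquad\mathbb E\,\xi_s=\gamma(f-\varepsilon_s),\qquad\mathbb E|\xi_s|^2\le V:=2\gamma^2(1-f),$$

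where the expectations are under $q_s$.

Split $\xi_s=\xi_s^0+\xi_s^1$, where $\xi_s^0$ is supported on the results with $|u|\ge|v|$ and $\xi_s^1$ on the rest. Define

$$Z_i(\mathbf r)=\sum_s\big[\xi_s^i(r_s)-\mathbb E\,\xi_s^i\big],\qquad\beta=f^2/8,$$

and the positive matrices

$$G(\mathbf r)=\prod_sq_s(r_s)\left[\gamma f\begin{pmatrix}1&1\\1&1\end{pmatrix}+\begin{pmatrix}|Z_0|^2/\beta&Z_0\\ \bar Z_0&\beta\end{pmatrix}+\begin{pmatrix}\beta&Z_1\\ \bar Z_1&|Z_1|^2/\beta\end{pmatrix}\right].$$

Sum $G(\mathbf r)$ over the strings with $r_s=r$. The upper off-diagonal entry is $q_s(\xi_s+\gamma\varepsilon_s)=\gamma u\bar v$, as required. For the first diagonal entry, independence of the $r_s$ gives

$$\mathbb E\big(|Z_0|^2\,\big|\,r_s=r\big)\le|\xi_s^0(r)-\mathbb E\,\xi_s^0|^2+(m-1)V\le2|\xi_s^0(r)|^2+(m+1)V.$$

Also $q_s|\xi_s^0|^2\le4\gamma^2|u|^2$. By Eq. (A2), the first diagonal entry is thus at most

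$$|u|^2\left[\frac{2\gamma}f+\frac14+\frac{64\gamma^2}{f^2}+\frac{32(m+1)\gamma^2(1-f)}{f^4}\right]\le|u|^2\left[\frac18+\frac14+\frac14+\frac38\right]=|u|^2.$$

For the last term we used Eq. (A1) and $m+1\le3m/2$. In the same way, the second diagonal entry is at most $|v|^2$.

What remains to be simulated is therefore diagonal and nonnegative, and its sum over $r$ does not depend on $s$. It has an LHS model, which we add to $G$. ∎

### 2. Normal form

Apply (F1), with $|\det F_A|=1$, and write $(\sigma_1,\sigma_2,\sigma_3)=(\sigma_z,\sigma_x,\sigma_y)$. Local unitaries permute the Bell states arbitrarily, so we may take $\chi$ to be the Choi state of

$$\Theta=p_0\,\mathrm{id}+\sum_{i=1}^3p_i\,\mathrm{Ad}_{\sigma_i},\qquad p_0\ge p_1\ge p_2\ge p_3>0.$$

The state is entangled, so $\kappa:=2p_0-1>0$. Put $p=p_1+p_2+p_3=(1-\kappa)/2$. The map $\Theta$ multiplies $\sigma_i$ by $\lambda_i=\kappa+2p_i$.

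For an effect $M$, let $E=(F_A^\dagger MF_A)^{\mathsf T}$. Then $\hat M=F_B\Theta(E)F_B^\dagger$. Alice's effects correspond exactly to the operators $0\le E\le W$, where

$$W=(F_A^\dagger F_A)^{\mathsf T}=w_0\mathbb 1+\mathbf w\cdot\boldsymbol\sigma,\qquad\det W=1.$$

Conjugating by $\sigma_x$ on both sides if necessary, we may assume $W_{00}\ge W_{11}$. Note that $W_{00}W_{11}=1+|W_{01}|^2$, so $W_{00}\ge1$.

Let $T=\Theta(W)$. The condition $\rho_B=\mathbb 1/2$ reads $F_BTF_B^\dagger=\mathbb 1$, so (F1) gives $\mathcal C^2=\kappa^2/\det T$. With $x:=128m\kappa^2$, the hypothesis of the theorem becomes

$$x\le\delta^2\det T/1250.\tag{A3}$$

A map $\mathrm{Ad}_K$ with $K$ of rank one produces only LHS assemblages. Suppose $\Theta$ is a positive multiple of some $\Phi$ plus a sum of such maps. Since Alice $m$-steers Bob, that $\Phi$ must violate Eq. (A1). We use this observation twice.

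### 3. First decomposition

Let $\Delta_{\mathbf n}$ denote complete dephasing in the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma$. Consider the four unit vectors $\mathbf n=(\sqrt{p_1/p},\pm\sqrt{p_2/p},\pm\sqrt{p_3/p})$. Comparing the action on each $\sigma_i$ shows that

$$\Theta=\kappa\,\mathrm{id}+\frac{1-\kappa}4\sum_{\mathbf n}\Delta_{\mathbf n}.$$

The average of $|\mathbf w|^2-(\mathbf n\cdot\mathbf w)^2$ over the four vectors is

$$\Omega=\sum_i(1-p_i/p)\,w_i^2\ge\tfrac12|W_{01}|^2,$$

where the inequality uses $p_2,p_3\le p/2$. Choose an $\mathbf n$ that attains at least this average.

The map $\kappa\,\mathrm{id}+\frac{1-\kappa}4\Delta_{\mathbf n}$ is a multiple of $\Phi$, with $\varphi_0,\varphi_1$ the eigenbasis of $\mathbf n\cdot\boldsymbol\sigma$. Its parameters are $\gamma=4\kappa/(1+3\kappa)$ and $y=|\mathbf w|^2-(\mathbf n\cdot\mathbf w)^2\ge\Omega$. The violation of Eq. (A1) gives

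$$(1-\kappa)\,\mathsf h(\Omega)<16x.\tag{A4}$$

Since $1-\lambda_i=(1-\kappa)(1-p_i/p)$ and $\Omega\le1+\mathsf h(\Omega)$,

$$1\le\det T=1+\sum_i(1-\lambda_i^2)w_i^2\le1+2(1-\kappa)\Omega\le3+32x.$$

Combining this with Eq. (A3) and $\delta\le1/4$ yields

$$x\le\delta^2/400.\tag{A5}$$

In particular, $\kappa<1/10$. Equation (A4) now gives $\mathsf h(\Omega)<18x\le0.045\,\delta^2<\mathsf h(1)$. Hence $\Omega<1$, so $\Omega^2\le2\mathsf h(\Omega)<0.09\,\delta^2$. It follows that

$$|W_{01}|^2<0.6\,\delta.\tag{A6}$$

### 4. Second decomposition

Put $c=\kappa+p_2$, $d=\kappa+2p_1+p_2$ and $t=c/d\in(0,1)$. Comparing the action on matrix entries shows that

$$\Theta=\big[d\,\mathrm{Ad}_{\mathrm{diag}(1,t)}+p_2\,\mathrm{Ad}_{\sigma_x}\big]+d(1-t^2)\,\mathrm{Ad}_{|1\rangle\langle1|}+p_3\big(\mathrm{id}+\mathrm{Ad}_{\sigma_y}\big).$$

The last term is a multiple of a complete dephasing map.

Take $\varphi_{0,1}=|0\rangle\pm\sqrt t\,|1\rangle$. Then $K_0+K_1=2\,\mathrm{diag}(1,t)$ and $K_0-K_1=2\sqrt t\,\sigma_x$. The term in square brackets is therefore a multiple of $\Phi$, with

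$$\gamma=\frac\kappa{\kappa+2p_2},\qquad y\ge\frac{(W_{00}-tW_{11})^2}{4t}\ge\frac{W_{00}^2(1-t)^2}{4t}=\frac{W_{00}^2\,p_1^2}{cd}.$$

From $\kappa<1/10$ we have $p_1\ge p/3>0.15$, so $c\le5p_1/3$ and $d\le11p_1/3$. Hence $y>1/7$, which implies $\mathsf h(y)>y/8$. The same estimates give $y\ge W_{00}^2/(25c)$. The violation of Eq. (A1) now reads

$$x>2p_2(\kappa+2p_2)\,\mathsf h(y)\ge p_2W_{00}^2/100.$$

Let $p_{\rm f}=p_2+p_3$, which is at most $2p_2$ and less than $1/3$. By Eq. (A5),

$$\frac{p_{\rm f}}{1-p_{\rm f}}\,W_{00}^2\le3p_2W_{00}^2<300x<\delta^2.\tag{A7}$$

### 5. The copy

For $i=0,1$, write $\bar\imath=1-i$. The operator $|i\rangle\langle i|/W_{\bar\imath\bar\imath}$ lies between $0$ and $W$, because $\det W=1$. Let $M_i$ be the corresponding effect, and let

$$e_i=(F_B^\dagger)^{-1}|i\rangle/\sqrt{T_{ii}}.$$

These are unit vectors, and Eq. (A6) with $\det T\ge1$ gives

$$|\langle e_0|e_1\rangle|=\frac{|T_{01}|}{\sqrt{T_{00}T_{11}}}\le|W_{01}|<\frac12.$$

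We have $\Theta(|i\rangle\langle i|)=(1-p_{\rm f})|i\rangle\langle i|+p_{\rm f}|\bar\imath\rangle\langle\bar\imath|$ and $T_{ii}=(1-p_{\rm f})W_{ii}+p_{\rm f}W_{\bar\imath\bar\imath}$. Using $1/W_{\bar\imath\bar\imath}\le W_{ii}\le W_{00}$ and Eqs. (A6) and (A7), we find

$$\langle e_{\bar\imath}|\hat M_i|e_{\bar\imath}\rangle=\frac{p_{\rm f}}{W_{\bar\imath\bar\imath}T_{\bar\imath\bar\imath}}\le\frac{p_{\rm f}}{1-p_{\rm f}}W_{00}^2<\delta^2,$$

$$\langle e_i|\hat M_i|e_i\rangle=\Big[1+|W_{01}|^2+\frac{p_{\rm f}}{1-p_{\rm f}}W_{\bar\imath\bar\imath}^2\Big]^{-1}\ge1-0.6\,\delta-\delta^2\ge1-\delta.$$

This establishes Eq. (2). ∎

## Appendix B: The proof of Theorem 2

Suppose first that $(m-1)c^2\le p_{00}p_{01}$. We use the symmetric extension argument of Ref. [13]. On $m$ copies of Alice's qubit, together with Bob's, take the projector onto the unnormalized vector

$$\sqrt{p_{01}}\,|0\cdots0\rangle|1\rangle+c\sqrt{m/p_{01}}\,|W_m\rangle|0\rangle.$$

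Add the product state $|0\cdots0\rangle|0\rangle$ with weight $p_{00}-(m-1)c^2/p_{01}\ge0$. Add also $|1\cdots1\rangle|0\rangle$ with weight $p_{10}-c^2/p_{01}\ge0$. The marginal of each copy with Bob is the state (3). Performing measurement $s$ on copy $s$ then gives a model of the form (1).

Conversely, fix a large number $\Lambda$. Let Alice measure $\sigma_z$ and the $m-1$ projectors onto

$$\frac{t_s|0\rangle+|1\rangle}{\sqrt{1+t_s^2}},\qquad t_s=\Lambda^{-2s},\quad s=1,\dots,m-1.$$

Suppose an LHS model exists, and split each $G(\mathbf r)$ into rank-one terms. Each term is either a multiple of $|1\rangle\langle1|$, or has the form $\omega(|0\rangle+\zeta|1\rangle)(\langle0|+\bar\zeta\langle1|)$ with weight $\omega>0$. The weights sum to $p_{00}+p_{10}\le1$. The result $|1\rangle$ of $\sigma_z$ prepares $p_{10}|0\rangle\langle0|$, so the terms with $\zeta\ne0$ have total weight at most $p_{00}$.

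Now consider the terms assigned to the projector of setting $s$, and write $t=t_s$. Comparing with Bob's conditional state gives

$$\sum\omega|\zeta|\ge\frac{ct}{1+t^2},\qquad\sum\omega|\zeta|^2\le t^2p_{01}.$$

Terms with $|\zeta|\le t/\Lambda$ contribute at most $t/\Lambda$ to the first sum. By the second bound, so do terms with $|\zeta|\ge t\Lambda$. The Cauchy–Schwarz inequality then shows that the annulus $t/\Lambda<|\zeta|<t\Lambda$ carries weight at least

$$\frac1{p_{01}}\Big(\frac c{1+\Lambda^{-4}}-\frac2\Lambda\Big)^2.$$

The $m-1$ annuli are disjoint and exclude $\zeta=0$. Hence

$$(m-1)\Big(\frac c{1+\Lambda^{-4}}-\frac2\Lambda\Big)^2\le p_{00}p_{01}.$$

If $(m-1)c^2>p_{00}p_{01}$, this fails for large $\Lambda$, so no LHS model exists. ∎
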